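\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\grade}{\operatorname{grade}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{point}[theorem]{}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Stability of Ratliff-Rush filtrations]{A Short Proof of the Stability of Ratliff-Rush Filtrations Associated With Ideals and Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an ideal $I$ and a finitely generated module $M$ over a commutative Noetherian ring, put $r(I,M)=\bigcup_{k\geqslant 1}(I^{k+1}M:I^kM)$. Puthenpurakal and Zulfeqarr proved that $\{r(I^n,M)\}_{n\geqslant 0}$ is a stable $I$-filtration whenever $I$ is regular and $M$ is faithful. We deduce this theorem in a few lines from one application of the Artin-Rees lemma. The proof does not assume that high powers of $I$ are Ratliff-Rush closed, either on the ring or on $M$. We also recover their recursion for arbitrary $I$ and $M$, and we determine exactly when the filtration is stable.
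\end{abstract}
\maketitle

\section*{Introduction}
\noindent Let $I$ be an ideal in a commutative Noetherian ring $R$, and let $M$ be a finitely generated $R$-module. Puthenpurakal and Zulfeqarr \cite{PZ} attached to this pair the ideal
$$r(I,M)=\bigcup_{k\geqslant 1}(I^{k+1}M:I^kM),$$
which for $M=R$ is the Ratliff-Rush closure $\widetilde I$ of \cite{RR}. Their main result \cite[Theorem 5.9]{PZ} concerns the filtration $\mathcal F^I_M=\{r(I^n,M)\}_{n\geqslant 0}$. It says that if $I$ is regular and $\ann M=0$, then $\mathcal F^I_M$ is a stable $I$-filtration, so that
$$r(I^{n+1},M)=I\cdot r(I^n,M)\quad\text{for all } n\gg 0.$$
This paper gives a simpler proof of that result (Theorem \ref{main}).

The proof in \cite{PZ} is the only one we know of in this generality, and the recent paper \cite{PS} quotes the theorem from there. It has four steps. One first reduces to the case $\grade(I,M)>0$ \cite[Lemma 3.2]{PZ}. Next one forms the submodules $\widetilde{I^nM}=\bigcup_k(I^{n+k}M:_MI^k)$ and makes $\bigoplus_n\widetilde{I^nM}$ a module over the ring $\bigoplus_n r(I^n,M)$ \cite[Proposition 2.4]{PZ}. This module is finite over the Rees algebra of $I$ by the theorem, quoted from \cite{Nagh}, that $\widetilde{I^nM}=I^nM$ for $n\gg0$. Finally one embeds the ring in the endomorphisms of the module \cite[Lemma 5.2]{PZ}.

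We need none of these steps. The ideal $r(I^n,M)$ is the union over $k$ of the ideals $(I^{n+k}M:I^kM)$. For each fixed $k$, the Artin-Rees lemma makes these ideals a stable filtration in $n$, but with a constant that may depend on $k$. The difficulty is to control all $k$ at once. Our observation is that the case $k=1$ already does so. For $K_n=(I^{n+1}M:IM)$ we have
$$K_{n+1}=IK_n\quad\Longrightarrow\quad (K_{n+1}:I)=K_n,$$
and so for large $n$ the whole union collapses to $K_n$.

The separate ingredients have precedents. The equality $(I^{n+1}:I)=I^n$ for regular $I$ and large $n$ goes back to Ratliff \cite[Theorem 4.1]{Rat}, and its version for modules to Brodmann \cite{Brod}; Dao \cite[Section 2]{Dao} gives more general colon formulas. Treating a colon by the Artin-Rees lemma is standard in the theory of superficial elements \cite[Section 8.5]{SH}. Embedding a ring in a sum of copies of a faithful module is also standard, and the same idea underlies \cite[Lemma 5.2]{PZ}. Cancelling one factor at a time to compute a Ratliff-Rush closure occurs in \cite[Proposition 2.1]{RTT} and, for stable filtrations with respect to an $\m$-primary ideal, in \cite[Section 3]{Pu}. Those two arguments are the closest to ours. Both take place over a local ring and obtain the cancellation from a superficial element. Here it comes from the definition of $K_n$, over any Noetherian ring.

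The paper has three sections. Section one records some immediate consequences of the definition and states the Artin-Rees lemma. Section two contains the proof, and a formula for $r(I^n,M)$ as a single colon ideal. In section three, which is not needed for the main theorem, we drop the hypotheses on $I$ and $M$ and characterize stability.

\section{Preliminaries}
\noindent Throughout, rings are commutative and Noetherian, and modules are finitely generated. An ideal is \emph{regular} if it contains a nonzerodivisor. We allow $I=R$. Colons without a subscript are ideals of $R$.

\begin{point}
For fixed $n$ the ideals $(I^{n+k}M:I^kM)$ increase with $k$. When $n\geqslant 1$, the definition of $r(I^n,M)$ takes their union over the positive multiples $k$ of $n$. Hence
\begin{equation}\label{union}
r(I^n,M)=\bigcup_{k\geqslant 0}(I^{n+k}M:I^kM),
\end{equation}
and finitely many terms may be omitted from the union. For $n=0$ both sides are $R$.
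\end{point}

\begin{remarks}\label{basic}$~$
\begin{itemize}
\item[(a)] By \eqref{union}, the ideals $r(I^n,M)$ decrease with $n$, and $I^n\subseteq r(I^n,M)$. Moreover $r(I^n,M)\cdot r(I^m,M)\subseteq r(I^{n+m},M)$, because for $x$ and $y$ in the two factors and $k\gg0$ we have $xyI^kM\subseteq xI^{m+k}M\subseteq I^{n+m+k}M$. Thus $\mathcal F^I_M$ is an $I$-filtration. It is called \emph{stable} if $r(I^{n+1},M)=I\cdot r(I^n,M)$ for all $n\gg0$.
\item[(b)] Let $e\geqslant1$. Then $\ann(I^eM)=0$ if and only if $I$ is regular and $\ann M=0$. Indeed, if $a\in I$ is a nonzerodivisor and $\ann M=0$, then $xI^eM=0$ gives $xa^e=0$, so $x=0$. Conversely, $\ann(I^eM)$ contains $\ann M$ and $\ann I$. An ideal with zero annihilator lies in no associated prime of $R$, so it is regular by prime avoidance.
\end{itemize}
\end{remarks}

\begin{point}\label{AR}
{\bf The Artin-Rees lemma} \cite[Proposition 10.9]{AM}. If $N$ is a submodule of a finitely generated $R$-module $E$, then
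$$N\cap I^{n+1}E=I\,(N\cap I^nE)\quad\text{for all } n\gg0.$$
\end{point}

\section{Stability of the Filtration $\mathcal F^I_M$}
\noindent In this section we prove the theorem of Puthenpurakal and Zulfeqarr, and then read off from the proof where the union \eqref{union} stops.

\begin{theorem}\label{main}
Suppose that $I$ is regular and $\ann M=0$. Then the $I$-filtration $\mathcal F^I_M$ is stable.
\end{theorem}

\begin{proof}
Put $K_n=(I^{n+1}M:IM)$, and let $y_1,\ldots,y_s$ generate $IM$. Since $\ann(IM)=0$, the $R$-linear map
$$\phi\colon R\longrightarrow M^s,\qquad x\longmapsto(xy_1,\ldots,xy_s)$$
is injective. It carries $K_n$ onto $\phi(R)\cap I^{n+1}M^s$. So by \ref{AR} there is $c\geqslant0$ with
\begin{equation}\label{stable}
K_{n+1}=IK_n\quad\text{for all } n\geqslant c.
\end{equation}

Let $n\geqslant c$. If $xI\subseteq K_{n+1}=K_nI$, then $xIM\subseteq K_nIM\subseteq I^{n+1}M$, that is, $x\in K_n$. Thus $(K_{n+1}:I)=K_n$ for all $n\geqslant c$. Using this $k$ times, we get
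$$(I^{n+k+1}M:I^{k+1}M)=(K_{n+k}:I^k)=K_n\quad\text{for all } k\geqslant0.$$
By \eqref{union}, $r(I^n,M)=K_n$ for all $n\geqslant c$. Hence \eqref{stable} is the assertion of the theorem.
\end{proof}

The same constant $c$ also governs the small powers of $I$.

\begin{corollary}\label{colon}
Let $I$ and $M$ be as in Theorem \ref{main}, and let $c$ satisfy \eqref{stable}. Then
$$r(I^n,M)=(I^{n+k}M:I^kM)\quad\text{for all } n,k\geqslant0\text{ with } n+k>c.$$
In particular, $r(I^n,M)=(I^nM:M)$ for all $n>c$.
\end{corollary}

\begin{proof}
We have $I^k\cdot r(I^n,M)\subseteq r(I^{n+k},M)=K_{n+k-1}I$. Therefore
$$r(I^n,M)\cdot I^kM\subseteq K_{n+k-1}IM\subseteq I^{n+k}M.$$
The other inclusion follows from \eqref{union}.
\end{proof}

\begin{remarks}$~$
\begin{itemize}
\item[(a)] For $M=R$ the corollary gives $\widetilde{I^n}=I^n$ for $n>c$. So this theorem of Ratliff and Rush \cite{RR} is a consequence of the argument.
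\item[(b)] Over local rings, formulas of the same shape with other constants are obtained by means of superficial elements in \cite[Theorem 8.12]{PZ} and \cite[Proposition 2.1]{RTT}.
\end{itemize}
\end{remarks}

A familiar example shows that the inequality $n+k>c$ cannot be weakened to $n+k\geqslant c$.

\begin{example}
Let $F$ be a field, $M=R=F[x,y]$, $\m=(x,y)$ and $I=(x^4,x^3y,xy^3,y^4)$. Then $I^n=\m^{4n}$ for $n\geqslant2$, so $K_n=(\m^{4n+4}:I)=\m^{4n}$ for $n\geqslant1$. Thus \eqref{stable} holds with $c=1$, while $r(I,R)=K_1=\m^4\neq I=(I:R)$.
\end{example}

\section{The case when $I$ and $M$ are Arbitrary}
\noindent In this section $I$ need not be regular and $M$ need not be faithful. We reduce to Theorem \ref{main} by replacing $M$ with $I^eM$ for a large $e$. This leads to a criterion for stability.

\begin{point}\label{q}
Let $H^0_I(M)$ be the submodule of elements of $M$ killed by a power of $I$, and put $\q=(H^0_I(M):M)$. As $M$ is finitely generated, $\q$ is the union of the increasing ideals $\ann(I^kM)$. Fix $e\geqslant1$ such that $\q=\ann(I^kM)$ for all $k\geqslant e$. By \eqref{union}, $\q\subseteq r(I^n,M)$ for every $n$.
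\end{point}

Part (a) of the next result is \cite[Theorem 7.3]{PZ}.

\begin{theorem}\label{general}
For every ideal $I$ and every $R$-module $M$, the following hold.
\begin{itemize}
\item[\rm(a)] $r(I^{n+1},M)=I\cdot r(I^n,M)+\q$ for all $n\gg0$.
\item[\rm(b)] There is an integer $k\geqslant 0$ such that $r(I^n,M)=(I^{n+k}M:I^kM)$ for all $n\geqslant1$.
\end{itemize}
\end{theorem}

\begin{proof}
If $\q=R$, both parts are trivial, with $k=e$. Otherwise put $S=R/\q$ and $L=I^eM$. By \ref{q}, $L$ is an $S$-module and $\ann_S(IL)=0$. By \ref{basic}(b), the ideal $IS$ and the module $L$ satisfy the hypotheses of Theorem \ref{main} over $S$. For all $n,j\geqslant0$ we have
$$(I^{n+j}L:_SI^jL)=(I^{n+j+e}M:I^{j+e}M)/\q.$$
Taking the union over $j$ gives $r((IS)^n,L)=r(I^n,M)/\q$. Now Theorem \ref{main} yields (a). If $c$ satisfies \eqref{stable} for $IS$ and $L$, then Corollary \ref{colon} yields (b) with $k=c+e$.
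\end{proof}

By \cite[Proposition 5.6]{PZ}, stability forces $\ann M\subseteq\bigcap_nI^n$. Applying that argument to $\q$ in place of $\ann M$ gives a condition which is also sufficient.

\begin{theorem}\label{criterion}
The three statements below are equivalent.
\begin{itemize}
\item[\rm(a)] $\mathcal F^I_M$ is stable.
\item[\rm(b)] $\q=I\q$.
\item[\rm(c)] For every prime $\p\supseteq I$, the ideal $I_\p$ of $R_\p$ is regular and $\ann_{R_\p}M_\p=0$.
\end{itemize}
When $\bigcap_nI^n=0$, they hold if and only if $I$ is regular and $\ann M=0$.
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b): For some $d$ and all $n$ we have
$$\q\subseteq r(I^{d+n},M)=I^n\cdot r(I^d,M)\subseteq I^n.$$
So \ref{AR}, applied to $\q\subseteq R$, reads $\q=I\q$.

(b) $\Rightarrow$ (a): Here $\q=I\q\subseteq I\cdot r(I^n,M)$ for every $n$. Now use Theorem \ref{general}(a).

(b) $\Leftrightarrow$ (c): The equality $\q_\p=I_\p\q_\p$ is automatic if $\p\not\supseteq I$. If $\p\supseteq I$, it is equivalent to $\q_\p=0$ by Nakayama's lemma. Since $\q_\p=\ann_{R_\p}(I_\p^eM_\p)$, the claim follows from \ref{basic}(b).

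Finally, (b) implies $\q\subseteq\bigcap_nI^n$. So if this intersection is zero, (b) is equivalent to $\q=0$, and \ref{basic}(b) applies again.
\end{proof}

By Krull's intersection theorem, the hypotheses of Theorem \ref{main} are therefore necessary for a proper ideal in a local ring or in a domain. They are not necessary in general.

\begin{example}
Let $F$ be a field, $R=F[x]\times F$, $I=(x)\times F$ and $M=F[x]\times0$. Then $r(I^n,M)=(x^n)\times F=I^n$ for all $n$. So $\mathcal F^I_M$ is stable, although $\ann M=0\times F\neq0$.
\end{example}

\end{document}
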